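\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ONH}{\mathrm{ONH}}
\newcommand{\opol}{\mathrm{OPol}}
\newcommand{\osym}{\mathrm{O}\Lambda}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\xt}{\widetilde{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The odd nilHecke algebra and its resolution of the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ellis, Khovanov and Lauda that the odd nilHecke algebra is a matrix algebra over the odd symmetric polynomials. The proof works over the integers and starts from a formula for the unit, obtained by sliding one dot along a strand. It recovers both of their decompositions into orthogonal idempotents, with the signs. The description of the cyclotomic quotients and the categorification of the positive half of quantum $\mathfrak{sl}_2$ follow.
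\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The odd nilHecke algebra $\ONH_a$ is generated by dots and crossings on $a$ strands, with distant generators anticommuting. It was introduced by Kang, Kashiwara and Tsuchioka \cite{KKT} and by Ellis, Khovanov and Lauda \cite{EKL}, and is a nil version of the spin Hecke algebra of Wang \cite{Wang}. The main result of \cite{EKL} identifies $\ONH_a$ with the algebra of $a!\times a!$ matrices over the noncommutative ring $\osym_a$ of odd symmetric polynomials. In its full form it includes explicit orthogonal idempotents which lift the relations
\[
\theta^a=[a]!\,\theta^{(a)},\qquad
\theta^{(a)}\theta^{(b)}=\frac{[a+b]!}{[a]!\,[b]!}\,\theta^{(a+b)}
\]
among quantum divided powers; see \cite[Corollary 2.14, Theorems 4.15 and 4.16]{EKL}.

The original proof first finds the size of $\osym_a$, using relations among odd elementary polynomials and reduction modulo $2$. Odd Schubert polynomials then give bases of $\ONH_a$ and of its polynomial module, and graded ranks are compared. The idempotents require, in addition, the Omission Word Lemma and a series of lemmas on shuffling exponents. The later treatments known to us also go through Schubert polynomials. They include the account of Brundan and Kleshchev \cite[Section 5]{BK}, over a field, and the versions for other classical types \cite{JW} and for Clifford polynomials \cite{Len}.

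Here we reverse the order of the argument. Let $\tau_a$ be the longest odd divided difference operator, suitably signed. Directly from the defining relations we prove that
\begin{equation}\label{eq-intro}
\tau_n=\sum_{k=0}^n \overline{\eps}^{(n)}_k\,\tau_{n+1}\,x_{n+1}^{n-k},
\end{equation}
where $\overline{\eps}^{(n)}_k$ is an odd elementary polynomial with its variables reversed. Iteration writes $1\in\ONH_a$ as a sum of $a!$ terms $u\tau_a v$ with $u,v$ polynomials. This already shows that $\ONH_a$ is the endomorphism ring of its polynomial module over $\osym_a$. Freeness of that module follows from one further observation: $\tau_a$ sends a polynomial of degree less than $a$ in every variable to an integer. The matrix theorem thus needs no Schubert polynomials, no basis of $\ONH_a$, and no prior knowledge of the size or the generators of $\osym_a$.

Several ingredients are not ours. In the even case, \eqref{eq-intro} is a form of Lagrange interpolation, and its iterate is the reproducing kernel $\prod_{i<j}(x_i-y_j)$ of Lascoux and Sch\"utzenberger; see \cite[Chapter V]{Mac2}. The corresponding even idempotents are in \cite{KLMS}. All the odd idempotents and their signs are those of \cite{EKL}. Equation \eqref{eq-intro} is equivalent to \cite[Lemma 4.14]{EKL}, which is derived there from the thick calculus and the orthogonality relations. Lemma \ref{lem-bound} is a sign-free substitute for the Shuffle Lemma of that paper. The space of staircase polynomials which we use also underlies the matrix subalgebras studied in \cite{EQ,KMZ}. Our contribution is the direct proof of \eqref{eq-intro}, the deduction of the matrix theorem from it, and the short proofs of Lemmas \ref{lem-twist} and \ref{lem-valley}.

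\subsection{Outline}

Section \ref{sec-matrix} proves \eqref{eq-intro} and the matrix theorem, Theorem \ref{thm-matrix}. Section \ref{sec-thick} writes the thick diagrams of \cite{EKL} as formulas and proves the two decompositions into idempotents, Theorems \ref{thm-one} and \ref{thm-two}. Cyclotomic quotients are treated in Section \ref{sec-cyc} and Grothendieck groups in Section \ref{sec-cat}. No result on odd algebras is assumed. References to \cite{EKL} in what follows serve only for credit and comparison.

\section{Odd polynomials and the matrix theorem}\label{sec-matrix}

\subsection{Definitions}

The ring $\ONH_a$ has generators $x_1,\dots,x_a$ of degree $2$ and $\partial_1,\dots,\partial_{a-1}$ of degree $-2$, with relations
\begin{gather}
x_ix_j=-x_jx_i\quad(i\ne j),\qquad x_j\partial_i=-\partial_ix_j\quad(j\ne i,i+1),\label{eq-r1}\\
x_i\partial_i+\partial_ix_{i+1}=1=\partial_ix_i+x_{i+1}\partial_i,\label{eq-r2}\\
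\partial_i^2=0,\qquad \partial_i\partial_j=-\partial_j\partial_i\quad(|i-j|>1),\qquad
\partial_i\partial_{i+1}\partial_i=\partial_{i+1}\partial_i\partial_{i+1}.\label{eq-r3}
\end{gather}
The parity of a homogeneous element is half its degree, modulo $2$.

Let $\opol_a$ be the ring generated by anticommuting variables $x_1,\dots,x_a$. It has the $\Z$-basis $x^A=x_1^{A_1}\cdots x_a^{A_a}$. The group $S_a$ acts on it by the ring automorphisms $w(x_j)=\operatorname{sgn}(w)x_{w(j)}$. We write $\overline f=w_0(f)$, where $w_0$ is the longest element. Define operators $\partial_i$ on $\opol_a$ by
\[
\partial_i(x_i)=\partial_i(x_{i+1})=1,\quad \partial_i(x_j)=0\ \ (j\neq i,i+1),\quad
\partial_i(fg)=\partial_i(f)g+s_i(f)\partial_i(g).
\]
They are well defined because these rules send $x_jx_k+x_kx_j$ to $0$ for $j\ne k$.

Together with left multiplication by the $x_j$, these operators give an action of $\ONH_a$. We recall the check, as in \cite[Proposition 2.1]{EKL}. Relations \eqref{eq-r1} and \eqref{eq-r2} are immediate. Take the relations \eqref{eq-r3} in the order listed, and let $R$ be the difference of the two sides of one of them. Then $R(1)=0$, and the earlier relations give $Rx_k=\pm x_{k'}R$ for each $k$ and a suitable $k'$. Hence $R=0$. For instance, both sides $W$ of the braid relation with $i=1$ satisfy
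\[
Wx_1=\partial_1\partial_2-x_3W,\quad
Wx_2=\partial_1\partial_2+\partial_2\partial_1-x_2W,\quad
Wx_3=\partial_2\partial_1-x_1W.
\]
For $z\in\ONH_a$ and $f\in\opol_a$, we write $z(f)$ for the action and $zf$ for the product in $\ONH_a$. Relations \eqref{eq-r1} and \eqref{eq-r2} give
\begin{equation}\label{eq-leib}
\partial_if=\partial_i(f)+s_i(f)\partial_i.
\end{equation}

The ring of \emph{odd symmetric polynomials} is $\osym_a=\bigcap_i\ker\partial_i\subset\opol_a$. The action of $\ONH_a$ is right $\osym_a$-linear. Put $\xt_i=(-1)^{i-1}x_i$ and
\[
\eps_k^{(a)}=\sum_{1\le i_1<\dots<i_k\le a}\xt_{i_1}\cdots\xt_{i_k}.
\]
This is a polynomial in $\xt_i+\xt_{i+1}$, $\xt_i\xt_{i+1}$ and the remaining variables, all of which lie in the subring $\ker\partial_i$. So $\eps^{(a)}_k\in\osym_a$. In the symbol $\overline\eps_k^{(n)}$, the bar always refers to the longest element of $S_n$.

\subsection{The longest divided difference}

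By the word property of $S_a$ \cite[Theorem 3.3.1]{BB}, a word in the $\partial_i$ is zero unless it is reduced, and a reduced word for $w$ gives an element $\partial_w$ which depends only on $w$, up to sign. Set $D_0=D_1=1$ and
\[
D_{a+1}=D_a\partial_a\cdots\partial_1,\qquad \tau_a=(-1)^{\binom a3}D_a,\qquad \delta_a=(a-1,\dots,1,0).
\]
Then $D_a=\pm\partial_{w_0}$, so $\partial_i\tau_a=\tau_a\partial_i=0$. In particular $\tau_a$ takes values in $\osym_a$. From \eqref{eq-leib} and \eqref{eq-r2} we obtain two rules which are used throughout:
\begin{equation}\label{eq-rules}
zf\tau_a=z(f)\tau_a,\qquad \tau_ax_i\partial_i=\tau_a .
\end{equation}

\begin{lem}\label{lem-signs}
We have $D_{n+1}=\partial_1\cdots\partial_n\tau_n$ and $\tau_a(x^{\delta_a})=1$.
\end{lem}

\begin{proof}
Since $\partial_n$ anticommutes with each letter of $D_{n-1}$,
\[
\partial_1\cdots\partial_nD_n=(-1)^{\binom{n-1}2}(\partial_1\cdots\partial_{n-1}D_{n-1})\,\partial_n\cdots\partial_1 .
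\]
Next, apply $\partial_1,\dots,\partial_{a-1}$ in turn to $x^{\delta_a}$, using $\partial_i(x_i^{m+1}x_{i+1}^m)=x_i^mx_{i+1}^m$. Each resulting factor $x_i^{a-1-i}$ is passed by the $a-1-i$ later operators. Therefore
\[
\partial_{a-1}\cdots\partial_1(x^{\delta_a})=(-1)^{\binom{a-1}2}x^{\delta_{a-1}}.
\]
Both claims follow by induction, as $\binom{n-1}2+\binom{n-1}3=\binom n3$.
\end{proof}

\begin{lem}\label{lem-bound}
If $f\in\opol_a$ has degree at most $a-1$ in each variable, then $\tau_a(f)\in\Z$. If it has degree at most $a-2$ in each variable, then $\tau_a(f)=0$.
\end{lem}

\begin{proof}
Suppose $A_i\le A_{i+1}$, and put $r=A_{i+1}-A_i$. Then $x^A=x_{i+1}^rg$ with $\partial_i(g)=0$, so
\[
\tau_a(x^A)=\tau_a\bigl(x_i\partial_i(x^A)\bigr)=\tau_a\bigl(x_i\,\partial_i(x_{i+1}^r)\,g\bigr).
\]
Here $x_i\partial_i(x_{i+1}^r)$ is a combination of the $x_i^jx_{i+1}^{r-j}$ with $1\le j\le r$. So $x^A$ can be replaced by a combination of lexicographically greater monomials, without increasing the largest exponent. This process ends with strictly decreasing exponent vectors. The only such vector with entries at most $a-1$ is $\delta_a$, and there is none with entries at most $a-2$.
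\end{proof}

\subsection{A resolution of the identity}

\begin{prop}\label{prop-step}
In $\ONH_{n+1}$ we have $\displaystyle\tau_n=\sum_{k=0}^n \overline{\eps}^{(n)}_k\,\tau_{n+1}\,x_{n+1}^{n-k}$.
\end{prop}

\begin{proof}
Let $M_j=\partial_j\cdots\partial_n\tau_n$, so that $M_{n+1}=\tau_n$ and $M_1=D_{n+1}$. For $1\le j\le n$, multiply $M_{j+1}$ on the left by $1=x_j\partial_j+\partial_jx_{j+1}$:
\[
M_{j+1}=x_jM_j+\partial_j\,x_{j+1}\,\partial_{j+1}\cdots\partial_n\tau_n .
\]
In the last term, slide the dot to the right using $x_i\partial_i=1-\partial_ix_{i+1}$ for $i=j+1,\dots,n$. Each term in which $\partial_i$ has been deleted is zero, because $\partial_{i-1}$ then anticommutes past $\partial_{i+1}\cdots\partial_n$ and kills $\tau_n$. Finally move $x_{n+1}$ past $\tau_n$. The result is
\[
M_{j+1}=\eta_j\,(y_jM_j+M_jx_{n+1}),\qquad \eta_j=(-1)^{n-j+\binom n2},\qquad y_j=\eta_jx_j .
\]
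Left and right multiplications commute, so these $n$ equations give
\[
\tau_n=\eta_1\cdots\eta_n\sum_{k=0}^n\Bigl(\sum_{j_1>\dots>j_k}y_{j_1}\cdots y_{j_k}\Bigr)D_{n+1}\,x_{n+1}^{n-k}.
\]
The longest element of $S_n$ sends $\xt_{n+1-j}$ to $y_j$, so the inner sum is $\overline\eps_k^{(n)}$. Also $\eta_1\cdots\eta_n=(-1)^{(n+1)\binom n2}=(-1)^{\binom{n+1}3}$, which turns $D_{n+1}$ into $\tau_{n+1}$.
\end{proof}

Let $\Sq(a)$ be the set of the $a!$ sequences $\ell=(\ell_1,\dots,\ell_{a-1})$ with $0\le\ell_\nu\le\nu$. Write $|\ell|=\sum\ell_\nu$, and define
\[
u_\ell=\overline\eps^{(1)}_{\ell_1}\,\overline\eps^{(2)}_{\ell_2}\cdots\overline\eps^{(a-1)}_{\ell_{a-1}},\qquad
v_\ell=x_a^{a-1-\ell_{a-1}}\cdots x_3^{2-\ell_2}x_2^{1-\ell_1}.
\]
Start from $\tau_1=1$ and apply Proposition \ref{prop-step} for $n=1,\dots,a-1$. This gives
\begin{equation}\label{eq-res}
1=\sum_{\ell\in\Sq(a)}u_\ell\,\tau_a\,v_\ell\qquad\text{in }\ONH_a .
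\end{equation}
Acting on $f\in\opol_a$, we get
\begin{equation}\label{eq-expand}
f=\sum_\ell u_\ell\,\tau_a(v_\ell f).
\end{equation}

Let $\cH_a$ be the span of the $a!$ \emph{staircase monomials} $x^A$, those with $A_i\le a-i$ for all $i$.

\begin{lem}\label{lem-dual}
The $u_\ell$ form a $\Z$-basis of $\cH_a$, and $\tau_a(v_\ell u_m)=\delta_{\ell,m}$.
\end{lem}

\begin{proof}
The variable $x_i$ can occur in only $a-i$ of the factors of $u_\ell$, so $u_\ell\in\cH_a$. Its exponent in $v_\ell$ is at most $i-1$. Hence for $f\in\cH_a$, Lemma \ref{lem-bound} shows that all coefficients in \eqref{eq-expand} are integers. So the $a!$ elements $u_\ell$ generate the free abelian group $\cH_a$ of rank $a!$, and they form a basis. Now take $f=u_m$.
\end{proof}

\begin{thm}\label{thm-matrix}
The right $\osym_a$-module $\opol_a$ is free with basis $\{u_\ell\}$, and the action gives isomorphisms of graded rings
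\[
\ONH_a\cong\End_{\osym_a}(\opol_a)\cong\Mat_{a!}(\osym_a).
\]
The matrix $(f_{\ell m})$ corresponds to $\sum u_\ell f_{\ell m}\tau_av_m$, and a homogeneous entry $f$ in position $(\ell,m)$ has degree $\deg f+2|\ell|-2|m|$.
\end{thm}

\begin{proof}
By \eqref{eq-expand} the $u_\ell$ span, and by Lemma \ref{lem-dual} the right linear maps $f\mapsto\tau_a(v_\ell f)$ are dual to them. So they form a basis. For $z\in\ONH_a$, equations \eqref{eq-res} and \eqref{eq-rules} give $z=\sum z(u_\ell)\tau_av_\ell$. Thus the action is faithful. By \eqref{eq-expand}, any right linear endomorphism $\varphi$ is the action of $\sum\varphi(u_\ell)\tau_av_\ell$. The description of the entries follows, since $\deg u_\ell=2|\ell|$.
\end{proof}

The structure of $\osym_a$ now comes as a consequence. For an evenly graded abelian group $V$, let $p(V)=\sum_d\operatorname{rk}(V_{2d})t^d$.

\begin{cor}\label{cor-rank}
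We have $p(\osym_a)=\prod_{i=1}^a(1-t^i)^{-1}$. The products $\eps^{(a)}_{\mu_1}\eps^{(a)}_{\mu_2}\cdots$, over partitions $\mu$ with parts at most $a$, form a $\Z$-basis of $\osym_a$.
\end{cor}

\begin{proof}
Divide $p(\opol_a)=(1-t)^{-a}$ by $\sum_\ell t^{|\ell|}=\prod_{i=1}^a\frac{1-t^i}{1-t}$. The listed products have distinct lexicographically leading monomials, with coefficients $\pm1$. They are therefore a basis of a direct summand of $\opol_a$. This summand lies in $\osym_a$ and has the same rank in each degree, so it equals $\osym_a$.
\end{proof}

\section{Thick calculus and orthogonal idempotents}\label{sec-thick}

\subsection{Twisted linearity}

The next statement is obtained in \cite{EKL} from the Omission Word Lemma.

\begin{lem}\label{lem-twist}
If $f\in\osym_a$, then $\tau_af=\overline f\tau_a$ and $\overline f\in\osym_a$.
\end{lem}

\begin{proof}
By \eqref{eq-leib}, the element $z=\tau_af-\overline f\tau_a$ has the form $\sum_{w\ne w_0}f_w\partial_w$ with $f_w\in\opol_a$. For every $i$ we have $\partial_if\partial_i=s_i(f)\partial_i^2=0$, and $w_0$ has a reduced word ending in $s_i$. So $z\partial_i=0$. If some $f_w$ is nonzero, choose such a $w$ of minimal length. Then
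\[
0=z\partial_{w^{-1}w_0}=\pm f_w\tau_a ,
\]
and evaluation on $x^{\delta_a}$ gives $f_w=0$, a contradiction. Hence $z=0$, and $\overline f=\tau_a(fx^{\delta_a})\in\osym_a$.
\end{proof}

\subsection{Projectors and splitters}

A thick strand stands for the element $e_a=x^{\delta_a}\tau_a$. By \eqref{eq-rules} and Lemma \ref{lem-signs}, $\tau_ae_a=\tau_a$. So $e_a$ is an idempotent of degree $0$, and $e_a(\opol_a)=x^{\delta_a}\osym_a$.

\begin{rem}
In \cite{EKL}, $e_a$ is first defined by replacing each $\partial_i$ in $D_a$ by $x_i\partial_i$. This gives the same element. Indeed, $(x_{a-1}\partial_{a-1})\cdots(x_1\partial_1)=\pm x_1\cdots x_{a-1}\partial_{a-1}\cdots\partial_1$, and $D_{a-1}$ commutes with $x_1\cdots x_{a-1}$ up to sign. By induction the product is $\pm e_a$. Left multiplication by $\tau_a$ and \eqref{eq-rules} show that the sign is $+$.
\end{rem}

A thick strand labelled by $f\in\osym_a$ stands for $\langle f\rangle=e_afe_a$. Lemma \ref{lem-twist} gives
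\begin{equation}\label{eq-box}
\langle f\rangle=x^{\delta_a}\overline f\tau_a,\qquad
\tau_a\langle f\rangle=\overline f\tau_a,\qquad
\bigl\langle\,\overline{D_a(g)}\,\bigr\rangle=e_agD_a\quad(g\in\opol_a).
\end{equation}

On $n=a+b$ strands, a prime denotes the shift of all indices by $a$. Elements on the first $a$ strands supercommute with primed elements. Put
\[
e_{a,b}=e_ae_b',\qquad
C_{a,b}=(\partial_a\cdots\partial_1)(\partial_{a+1}\cdots\partial_2)\cdots(\partial_{n-1}\cdots\partial_b).
\]
The \emph{splitter} is $S_{a,b}=e_{a,b}C_{a,b}$, and the \emph{merge} is $e_n$. We have
\begin{equation}\label{eq-cross}
D_aD_b'C_{a,b}=D_n,\qquad e_ne_a=e_ne_b'=e_n.
\end{equation}
For the first equation, let $R=\partial_{n-1}\cdots\partial_1$. By \eqref{eq-r3}, $R\partial_{i+1}=(-1)^{n-1}\partial_iR$ for $1\le i\le n-2$. Since $(n-1)a(b-1)$ is even, it follows that $\partial_{n-1}\cdots\partial_{a+1}C_{a,b}=C_{a,b-1}R$. Now use induction on $b$. The other two equations hold because $D_a$ and $D_b'$ are right factors of $D_n$.

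\subsection{Decomposition of the unit}

For $\ell\in\Sq(a)$, the elements of \cite[Theorem 4.15]{EKL} are
\[
\sigma_\ell=\langle\eps^{(1)}_{\ell_1}\rangle S_{1,1}\,\langle\eps^{(2)}_{\ell_2}\rangle S_{2,1}\cdots\langle\eps^{(a-1)}_{\ell_{a-1}}\rangle S_{a-1,1},\qquad
\lambda_\ell=(-1)^{\binom a3}e_av_\ell .
\]

\begin{thm}\label{thm-one}
We have $\lambda_m\sigma_\ell=\delta_{\ell,m}e_a$. The elements $e_\ell=\sigma_\ell\lambda_\ell$ are orthogonal idempotents with sum $1$. The map $(f_{\ell m})\mapsto\sum\sigma_\ell\langle f_{\ell m}\rangle\lambda_m$ is an isomorphism $\Mat_{a!}(\osym_a)\to\ONH_a$.
\end{thm}

\begin{proof}
We have $D_\nu\langle f\rangle S_{\nu,1}=\overline fD_{\nu+1}$ for $f\in\osym_\nu$. Reading $\sigma_\ell=D_1\sigma_\ell$ from left to right, we find $\sigma_\ell=u_\ell D_a$. Hence
\[
\lambda_m\sigma_\ell=x^{\delta_a}\tau_a(v_mu_\ell)\tau_a,\qquad
\sigma_\ell\lambda_\ell=u_\ell\tau_av_\ell,\qquad
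\sigma_\ell\langle f\rangle\lambda_m=u_\ell\overline f\tau_av_m .
\]
The claims are now Lemma \ref{lem-dual}, equation \eqref{eq-res}, and Theorem \ref{thm-matrix} composed with the automorphism $f\mapsto\overline f$ of $\osym_a$.
\end{proof}

\subsection{Decomposition of two thick strands}

The following evaluation is \cite[Lemma 4.9]{EKL}. We prove it by removing the largest exponent, which always sits at one end.

\begin{lem}\label{lem-valley}
Let $0\le a\le n$, and let $A\in\{0,\dots,n-1\}^n$ satisfy $A_1>\dots>A_a$ and $A_{a+1}<\dots<A_n$. Then
\[
\tau_n(x^A)=\begin{cases}(-1)^{\sum_{j>a}\binom{A_j}3}&\text{if the entries of $A$ are distinct,}\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Use induction on $n$, the case $n\le1$ being clear. Let $+$ denote the shift of indices by one. If $g\in\opol_{n-1}$ has degree at most $n-2$ in each variable, then
\begin{equation}\label{eq-peel}
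\tau_n(x_1^{n-1}g^+)=\tau_{n-1}(g)=\tau_n(x_n^{n-1}g).
\end{equation}
Indeed, $\tau_n=\pm\partial_{n-1}\cdots\partial_1\tau_{n-1}^+=\pm\partial_1\cdots\partial_{n-1}\tau_{n-1}$, and $\tau_{n-1}(g)$ is an integer. So each outer term in \eqref{eq-peel} is $\tau_{n-1}(g)$ times a constant independent of $g$. Both constants are $1$, because for every $k$ we have $\tau_k(x^{\delta_k})=1$ by Lemma \ref{lem-signs}, and $\tau_k(x_k^{k-1}\cdots x_3^2x_2)=1$ by Lemma \ref{lem-dual} with $\ell=m=0$.

The entry $n-1$ can occur in $A$ only at the start of the decreasing part or at the end of the increasing part. If it does not occur, then some entry is repeated, and $\tau_n(x^A)=0$ by Lemma \ref{lem-bound}.

If it occurs once, remove it by \eqref{eq-peel} and apply the inductive hypothesis. At the end of the increasing part, $x_n^{n-1}$ must first be moved to the left. When the entries are distinct this contributes the sign $(-1)^{(n-1)\binom{n-1}2}=(-1)^{\binom{n-1}3}$, as required.

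Suppose it occurs twice. As $\tau_n(x^A)$ is an integer, it vanishes unless $\sum A_i=\binom n2$. In that case $A_2+\dots+A_{n-1}=\binom{n-2}2-1$. The copy of $D_{n-2}$ on strands $2,\dots,n-1$ then kills $x^A$ for degree reasons, and it is a right factor of $\tau_n$.
\end{proof}

Let $n=a+b$, and let $P(a,b)$ be the set of partitions with at most $a$ parts, each at most $b$. For $\alpha\in P(a,b)$, let $\hat\alpha\in P(b,a)$ be the conjugate of $(b-\alpha_a,\dots,b-\alpha_1)$. By \cite[I.(1.7)]{Mac1}, the numbers $\alpha_i+a-i$ and $\hat\alpha_j+b-j$, for $i\le a$ and $j\le b$, together form the set $\{0,\dots,n-1\}$.

For $\alpha\in P(a,b)$ and $\beta\in P(b,a)$, the odd Schur and dual Schur polynomials of \cite{EKL} are
\[
s_\alpha=(-1)^{\chi^a_\alpha}\,\overline{D_a(x^{\delta_a+\alpha})}\in\osym_a,\qquad
\hat s_\beta=(-1)^{\chi^b_\beta}\,\overline{D_b(g_\beta)}\in\osym_b,
\]
where
\[
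g_\beta=x_1^{\beta_b}x_2^{\beta_{b-1}+1}\cdots x_b^{\beta_1+b-1},\qquad
\chi_\alpha^a=\binom a3+|\alpha|\binom a2+\sum_{j=1}^a\alpha_j\binom{a-j+1}2 .
\]
Set $\Omega(\beta)=\sum_{j=1}^b\binom{\beta_j+b-j}3$ and
\begin{gather*}
X_\alpha=|\alpha||\hat\alpha|+\chi^a_\alpha+\chi^b_{\hat\alpha}+\binom a2\Bigl(|\hat\alpha|+\binom b2\Bigr)+\Omega(\hat\alpha)+\binom n3,\\
\sigma_\alpha=\langle s_\alpha\rangle S_{a,b},\qquad
\lambda_\alpha=(-1)^{X_\alpha}e_n\langle\hat s_{\hat\alpha}\rangle'.
\end{gather*}
Thus $\deg\sigma_\alpha=-\deg\lambda_\alpha=2|\alpha|-2ab$.

\begin{thm}\label{thm-two}
For $\alpha,\gamma\in P(a,b)$ we have $\lambda_\gamma\sigma_\alpha=\delta_{\alpha,\gamma}e_{a+b}$. The elements $e_\alpha=\sigma_\alpha\lambda_\alpha$ are orthogonal idempotents, and
\[
e_{a,b}=\sum_{\alpha\in P(a,b)}e_\alpha .
\]
\end{thm}

\begin{proof}
Put $\beta=\hat\gamma$ and $x^A=x^{\delta_a+\alpha}g_\beta'$. By \eqref{eq-box}, \eqref{eq-cross} and supercommutation,
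\begin{align*}
e_n\langle\hat s_\beta\rangle'\langle s_\alpha\rangle S_{a,b}
&=(-1)^{|\alpha||\beta|+\chi^a_\alpha+\chi^b_\beta}\,e_n\,x^{\delta_a+\alpha}D_a\,g_\beta'D_b'\,C_{a,b}\\
&=(-1)^{|\alpha||\beta|+\chi^a_\alpha+\chi^b_\beta+\binom a2\left(|\beta|+\binom b2\right)}\,e_nx^AD_n .
\end{align*}
Lemma \ref{lem-valley} applies to $A$, whose entries are distinct exactly when $\beta=\hat\alpha$. Therefore
\[
e_nx^AD_n=x^{\delta_n}\tau_n(x^A)D_n=\delta_{\alpha,\gamma}(-1)^{\Omega(\beta)+\binom n3}e_n .
\]
For $\alpha=\gamma$ the total sign is $(-1)^{X_\alpha}$. This proves the first claim, and the $e_\alpha$ are orthogonal idempotents because $e_n\lambda_\alpha=\lambda_\alpha$.

We also have $e_{a,b}\sigma_\alpha=\sigma_\alpha$ and $\lambda_\alpha e_{a,b}=\lambda_\alpha$. So $z=e_{a,b}-\sum e_\alpha$ is an idempotent of degree $0$. We compute the rank of its image in $\opol_n=\opol_a\otimes\opol_b$. With $c=\binom a2+\binom b2=\binom n2-ab$, the image of $e_{a,b}$ has series $t^cp(\osym_a)p(\osym_b)$. The image of $e_\alpha$ is isomorphic, through $\sigma_\alpha$, to that of $e_n$, so it has series $t^{c+|\alpha|}p(\osym_n)$. By Corollary \ref{cor-rank} and the usual formula for the Gaussian binomial coefficient,
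\[
p(\osym_a)\,p(\osym_b)=p(\osym_n)\sum_{\alpha\in P(a,b)}t^{|\alpha|}.
\]
The image of $z$ therefore has rank $0$ in each degree. It is torsion-free, so it is zero, and $z=0$ by Theorem \ref{thm-matrix}.
\end{proof}

\section{Cyclotomic quotients}\label{sec-cyc}

Let $a\ge1$ and $N\ge0$. The odd complete polynomials are $h_m=\sum\xt_1^{i_1}\cdots\xt_a^{i_a}$, summed over nonnegative exponents with total $m$. In particular $h_m=0$ for $m<0$. The Leibniz rule gives $\partial_k(\xt_k^r)=(-1)^{k-1}\sum_{i+j=r-1}\xt_{k+1}^j\xt_k^i$. Applying this for $k=1,\dots,a-1$, we get
\[
\partial_{a-1}\cdots\partial_1(x_1^r)=\pm\overline h_{r-a+1}.
\]
As in the proof of \eqref{eq-peel}, it follows that
\begin{equation}\label{eq-h}
\tau_a(x_1^rg^+)=\pm\tau_{a-1}(g)\,\overline h_{r-a+1}\qquad(g\in\cH_{a-1}),
\end{equation}
where $\tau_{a-1}(g)$ is an integer, equal to $1$ for $g=x^{\delta_{a-1}}$. In particular $h_m\in\osym_a$. The \emph{odd Grassmannian ring} is $OH_{a,N}=\osym_a/(h_m:m>N-a)$. We recover \cite[Proposition 5.2]{EKL}.

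\begin{cor}
There is an isomorphism of graded rings $\ONH_a/(x_1^N)\cong\Mat_{a!}(OH_{a,N})$, with the matrices graded as in Theorem \ref{thm-matrix}.
\end{cor}

\begin{proof}
Under Theorem \ref{thm-matrix}, the two-sided ideal $(x_1^N)$ is $\Mat_{a!}(I)$, where the ideal $I$ is generated by the entries $\tau_a(v_\ell x_1^Nu_m)$. These lie in $\tau_a(x_1^N\opol_a)$. Conversely, each $\tau_a(x_1^Nf)$ is an entry of $x_1^Nf$, since $1$ occurs among both the $u_m$ and the $v_\ell$. So $I$ is generated by $\tau_a(x_1^N\opol_a)$. As $\opol_a=\cH_a\osym_a$, it is generated by the elements \eqref{eq-h} with $r\ge N$. Hence $I=(\overline h_m:m>N-a)$. Apply the automorphism $f\mapsto\overline f$.
\end{proof}

\section{Categorification}\label{sec-cat}

Let $K_0(\ONH_a)$ be the Grothendieck group of finitely generated graded projective left modules. The shift $\{k\}$ raises degrees by $k$ and acts as $q^k$. Induction and restriction along $\ONH_a\otimes\ONH_b\to\ONH_{a+b}$, with the super tensor product, give a product and a coproduct on $K_0(\ONH)=\bigoplus_aK_0(\ONH_a)$. Set
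\[
\E^{(a)}=\ONH_ae_a\bigl\{\tbinom a2\bigr\}\cong\opol_a\bigl\{-\tbinom a2\bigr\}.
\]
The isomorphism comes from $\ONH_ae_a=\opol_a\tau_a$.

Write $[k]=(q^k-q^{-k})/(q-q^{-1})$. The integral form $\mathbf U^+$ of the positive half of quantum $\mathfrak{sl}_2$ has the $\Z[q,q^{-1}]$-basis $\theta^{(a)}=\theta^a/[a]!$. Its twisted coproduct is $\theta^{(n)}\mapsto\sum_{a+b=n}q^{-ab}\theta^{(a)}\otimes\theta^{(b)}$.

\begin{cor}
The map $\theta^{(a)}\mapsto[\E^{(a)}]$ is an isomorphism $\mathbf U^+\to K_0(\ONH)$ which respects products and coproducts.
\end{cor}

\begin{proof}
The ring $\osym_a$ is nonnegatively graded, with $\Z$ in degree $0$. By the graded Nakayama lemma, its finitely generated graded projective modules are free. So Theorem \ref{thm-matrix} shows that $K_0(\ONH_a)$ is free of rank one over $\Z[q,q^{-1}]$, with basis $[\E^{(a)}]$.

By Theorems \ref{thm-one} and \ref{thm-two}, right multiplication by the elements $\lambda_\ell$ and $\lambda_\alpha$ gives isomorphisms
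\[
\bigoplus_{\ell\in\Sq(a)}\E^{(a)}\bigl\{\tbinom a2-2|\ell|\bigr\}\cong\ONH_a,\qquad
\bigoplus_{\alpha\in P(a,b)}\E^{(a+b)}\{ab-2|\alpha|\}\cong\operatorname{Ind}\bigl(\E^{(a)}\otimes\E^{(b)}\bigr).
\]
The graded multiplicities are $[a]!$ and $[a+b]!/([a]!\,[b]!)$, so products are respected. Finally, $\opol_{a+b}=\opol_a\otimes\opol_b$ shows that $\E^{(a+b)}$ restricts to $(\E^{(a)}\otimes\E^{(b)})\{-ab\}$.
\end{proof}

\end{document}
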